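\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Var}{Var}

\title[Real roots without moment assumptions]{Real roots of random trigonometric polynomials without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_n$ be the number of roots in $[0,2\pi)$ of
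$$
\sum_{k=1}^n (A_k\cos(kt)+B_k\sin(kt)),
$$
where the vectors $(A_k,B_k)$ are independent and have an arbitrary common law other than a point mass. We prove that, almost surely, $N_n/n$ differs by $o(1)$ from an explicit functional of the amplitudes, built from Mahler measures of linear forms. It follows that $N_n/n\to2/\sqrt3$ almost surely if and only if the variance is finite. The convergence holds in probability if and only if the truncated second moment is slowly varying. The latter condition is also necessary and sufficient for Flasche's formula for the expected number of crossings to hold at all levels. For every law, $\liminf\E N_n/n\ge1$, and this bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Let $(A_k,B_k)$, $k\in\N$, be independent identically distributed random vectors in $\R^2$. Our only standing assumption is that their law is not a point mass. For $u\in\R$ and normalizing constants $\beta_n>0$ put
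$$
F_n(t):=\sum_{k=1}^n (A_k\cos(kt)+B_k\sin(kt)),\qquad X_n(t):=u+\frac{F_n(t)}{\beta_n}.
$$
Let $N_n^u[a,b)$ be the number of roots of $X_n$ in $[a,b)\subseteq[0,2\pi)$, counted with multiplicities. The zero polynomial is assigned no roots, so that $N_n^u[a,b)\le2n$. We abbreviate $N_n[a,b):=N_n^0[a,b)$ and $N_n:=N_n[0,2\pi)$. Flasche~\cite{Fl} proved that
\begin{equation}\label{eq:flasche}
\lim_{n\to\infty}\frac{\E N_n^u[a,b)}{n}=\frac{b-a}{\pi\sqrt3}\,\e^{-u^2/2}
\end{equation}
if all $A_k,B_k$ are i.i.d.\ with mean zero and variance one and $\beta_n=\sqrt n$. We shall find the first order behavior of $N_n[a,b)$ for every law, and the exact range of validity of~\eqref{eq:flasche}.

Set $\mu:=\E(A_1-\I B_1)$ if $\E(A_1^2+B_1^2)<\infty$, and $\mu:=0$ otherwise. Define
$$
c_k:=A_k-\I B_k-\mu,\qquad R_k:=|c_k|,\qquad S_n:=(R_1^2+\dots+R_n^2)^{1/2}.
$$
Then $S_n\to\infty$ a.s. Let $\theta_1,\theta_2,\dots$ be independent and uniform on $[0,2\pi)$. For a non-zero sequence $r\in\ell^2$ with $r_k\ge0$ and for $\omega_k\in[0,1]$ put
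\begin{gather*}
\M(r):=\E\log\Big|\sum_k r_k\e^{\I\theta_k}\Big|,\\
\Lambda(r;\omega):=\frac2\pi\int_0^\infty\Big[\M\Big(\big(r_k\sqrt{1+\tau^2\omega_k^2}\big)_k\Big)-\M(r)\Big]\frac{\D\tau}{\tau^2}.
\end{gather*}
For finite $r$, $\M(r)$ is the logarithmic Mahler measure of the linear form $\sum r_kz_k$. We shall see that $0\le\Lambda\le1$. Finally, let
$$
\Lambda_n:=\Lambda\big(R_1,\dots,R_n;\tfrac1n,\tfrac2n,\dots,\tfrac nn\big),
$$
with $\Lambda_n:=0$ if $S_n=0$.

\begin{theorem}\label{thm:main}
With probability one, for all $0\le a<b\le2\pi$,
$$
\lim_{n\to\infty}\Big(\frac{N_n[a,b)}{n}-\frac{b-a}{\pi}\,\Lambda_n\Big)=0.
$$
In particular, $n^{-1}\E N_n[a,b)=\pi^{-1}(b-a)\,\E\Lambda_n+o(1)$.
\end{theorem}

The optimal hypothesis for~\eqref{eq:flasche} turns out to be
\begin{equation}\tag{G}\label{G}
x\mapsto\E\big[R_1^2\one_{\{R_1\le x\}}\big]\ \text{ is slowly varying at infinity.}
\end{equation}
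If $A_1,B_1$ are i.i.d., this says that $A_1$ belongs to the domain of attraction of the normal law.

\begin{theorem}\label{thm:weak}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Condition~\eqref{G} holds.
\item[(ii)] There are $\beta_n>0$ such that~\eqref{eq:flasche} holds for all $u,a,b$.
\item[(iii)] There are $\beta_n>0$ such that, for all $u,a,b$, the ratio $N_n^u[a,b)/n$ converges in probability to the right-hand side of~\eqref{eq:flasche}.
\item[(iv)] $N_n/n$ converges in probability to a constant.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:strong}
If $\sigma^2:=\frac12(\Var A_1+\Var B_1)$ is finite and $\beta_n=\sigma\sqrt n$, then with probability one, for all $u,a,b$,
\begin{equation}\label{eq:strong}
\lim_{n\to\infty}\frac{N_n^u[a,b)}{n}=\frac{b-a}{\pi\sqrt3}\,\e^{-u^2/2}.
\end{equation}
If $\E(A_1^2+B_1^2)=\infty$, then almost surely $N_n/n$ diverges and has upper limit $2$. If even~\eqref{G} fails, then almost surely every point of $[0,2]$ is a limit point of $N_n/n$.
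\end{theorem}

\begin{theorem}\label{thm:heavy}
\emph{(a)} For every law, $\liminf_{n\to\infty}\E N_n/n\ge1$. Moreover, $\E N_n/n\to1$ if and only if $x\mapsto\P(R_1>x)$ is slowly varying.

\emph{(b)} If $\P(R_1>x)$ is regularly varying with index $-\alpha$, $0<\alpha<2$, then $N_n/n$ converges in distribution and
\begin{equation}\label{eq:stable}
\lim_{n\to\infty}\frac{\E N_n}{n}=\frac{4}{\pi\alpha}\int_0^\infty\log\Big(\int_0^1(1+\tau^2\omega^2)^{\alpha/2}\D\omega\Big)\frac{\D\tau}{\tau^2}.
\end{equation}
\end{theorem}

The constant $2/\sqrt3$ goes back to Dunnage~\cite{Du}, who treated Gaussian coefficients. Under a moment of order $2+\eps$, error terms for the expectation were obtained by Nguyen and Vu~\cite{NV}. Iksanov, Kabluchko and Marynych~\cite{IKM} proved limit theorems for the roots in windows of length $O(1/n)$, for finite variance and for stable domains of attraction. Angst and Poly~\cite{AP} proved the strong law~\eqref{eq:strong} at $u=0$ for symmetric coefficients with finite fourth moment. For bounded or log-Sobolev coefficients it also follows from the exponential concentration established by Nguyen and Zeitouni~\cite{NZ}.

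The work closest to ours is the recent paper of Angst, Mansanarez, Pham and Poly~\cite{AMPP}. They consider symmetric i.i.d.\ coefficients without an atom at $0$ in the domain of attraction of an $\alpha$-stable law, $0<\alpha\le2$, in any dimension. They find the limits of $\E N_n/n$ and $\Var N_n/n^2$, and show that $N_n/n$ has a non-degenerate limit law if $\alpha<2$. Thus, for such coefficients, Theorem~\ref{thm:heavy}(b) and the implication (i)$\Rightarrow$(iv) are due to them, as is the constant in~\eqref{eq:stable}. According to~\cite{Fl}, a result for stable domains of attraction had been announced without proof by Jamrom~\cite{Ja}. To our knowledge, Theorems~\ref{thm:main}, \ref{thm:strong}, \ref{thm:heavy}(a) and the necessity of~\eqref{G} in Theorem~\ref{thm:weak} are new. They require no symmetry, no regular variation, no centering and no independence between $A_k$ and $B_k$.

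Our proof of (ii)$\Rightarrow$(i) uses high levels $u$. We have not been able to decide whether $\E N_n/n\to2/\sqrt3$ alone implies~\eqref{G}, or whether $\limsup\E N_n/n\le2/\sqrt3$ for every law. An obstacle is that $\Lambda(1,1;\omega_1,\omega_2)=\max(\omega_1,\omega_2)$, whose mean over $[0,1]^2$ is $2/3>1/\sqrt3$.

\subsection{Method of proof}
Following Salem and Zygmund~\cite{SZ} and Angst and Poly~\cite{AP}, we freeze the coefficients and observe $F_n$ at scale $1/n$ around a uniform random point. As in~\cite{AMPP}, we normalize by $S_n$. The proof of Theorem~\ref{thm:main} has three steps.

\vspace*{2mm}\noindent
\textit{Step 1: From local limits to the number of roots.}
One has to exclude that many roots gather on a small set. Earlier proofs do this through quantitative small ball or logarithmic integrability estimates. Lemma~\ref{lem:cluster} replaces these by a deterministic inequality, which shows that a non-degenerate local limit already suffices. Bounding the roots in exceptional intervals by Jensen's formula is a familiar device; see~\cite{NZ}.

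\vspace*{2mm}\noindent
\textit{Step 2: Randomize the phases.}
The indices of the roughly $(\log n)^2$ largest coefficients satisfy no short linear relation, and the other coefficients obey a concentration inequality. Hence $F_n$ almost surely has the same local limits as $\sum R_k\cos(kt+\theta_k)$.

\vspace*{2mm}\noindent
\textit{Step 3: Count roots in the random phase model.}
The mean number of roots of this model is exactly $2n\Lambda_n$. This is a logarithmic counterpart of the Bessel integral found by Kac~\cite{Ka} for linearly independent frequencies. The other theorems then follow from monotonicity and convexity of $\M$ and from classical facts on sums and maxima.

\vspace*{2mm}\noindent
\textit{Notation.}
Let $\T=\R/2\pi\Z$, and let $T$ be uniform on $\T$. The point $T$, the phases $\theta_k$ and the coefficients are independent. We write $N(f;I)$ for the number of roots of $f$ in $I$, and $\|r\|$ for the $\ell^2$-norm. Let $H$ be the Hilbert space of entire functions with
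$$
\|g\|_H^2:=\sum_{j\ge0}4^{-j}|g^{(j)}(0)|^2<\infty.
$$
Since $|g(z)|\le\|g\|_H\,\e^{2|z|}$, convergence in $H$ implies locally uniform convergence of all derivatives. The continuous map $(\cR g)(z):=\frac12\big(g(z)+\overline{g(\bar z)}\big)$ on $H$ extends the real part on $\R$. The Bessel function $J_0$ appears through $J_0(x)=\E\e^{\I x\cos\theta_1}$. The letters $c,C$ stand for positive constants whose values may vary.

\section{Roots in small intervals}

\subsection{A deterministic estimate}
\begin{lemma}\label{lem:cluster}
Let $f\not\equiv0$ be a real trigonometric polynomial of degree at most $n$. Put $\nu(t):=N(f;[t,t+1/n))$ and
$$
B_K:=\{t\in\T:\|f(t+\cdot/n)\|_H>K|f(t)|\}.
$$
Then, for all $K,L\ge1$,
$$
\int_\T\nu(t)\one_{\{\nu(t)>L\}}\D t\le2\e|B_K|+\frac{2\log K+12\e}{L}.
$$
\end{lemma}
\begin{proof}
If $t\notin B_K$, then $f(t)\ne0$ and $|f(t+z)|\le K|f(t)|\e^{2n|z|}$ for all complex $z$. Jensen's formula on the disc of radius $\e\ell$ gives
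\begin{equation}\label{eq:jensen}
N(f;[t-\ell,t+\ell])\le\log K+2\e n\ell,\qquad\ell>0.
\end{equation}
Among the arcs $[t,t+1/n)$ with $\nu(t)>L$ choose a maximal disjoint family. It has $m\le2n/L$ members. Let $E$ be the union of the $m$ concentric open arcs of length $3/n$. By maximality, $E$ contains every arc $[t,t+1/n)$ with $\nu(t)>L$. Hence the integral to be estimated is at most $N(f;E)/n$.

The set $O:=E\cup B_K$ is open and $|O|\le|B_K|+6/L$. If $O=\T$, the claim is trivial because $\int_\T\nu\le2$. Otherwise $E$ is covered by at most $m$ components of $O$. Each of them is an arc whose endpoints lie outside $B_K$. Applying~\eqref{eq:jensen} at an endpoint, with $\ell$ the length of the component, and summing, we get $N(f;E)\le m\log K+2\e n|O|$.
\end{proof}

\subsection{From local to global}
Call a random element $Y$ of $H$ \emph{regular} if, almost surely, it is real on $\R$, has no multiple real root, and satisfies $Y(0)Y(1)\ne0$.

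\begin{lemma}\label{lem:global}
Let $f_n\not\equiv0$ be real trigonometric polynomials of degree at most $n$, either deterministic or random and independent of $T$. Suppose that, along a subsequence, $(T,f_n(T+\cdot/n))$ converges in distribution to $(T,Y)$, where $Y$ is regular and independent of $T$. Then along this subsequence, for all $0\le a<b\le2\pi$,
$$
n^{-1}\E N(f_n;[a,b))\to(b-a)\,\E N(Y;[0,1)).
$$
\end{lemma}
\begin{proof}
Let $\nu_n$ and $B_{K,n}$ correspond to $f_n$ as in Lemma~\ref{lem:cluster}. The number of roots in $[0,1)$ is stable under small real $C^1$-perturbations of a function that has only simple roots and does not vanish at $0$ or $1$. Thus $(T,\nu_n(T))\to(T,N(Y;[0,1)))$ in distribution. By the portmanteau theorem,
$$
\limsup_n\E|B_{K,n}|\le2\pi\,\P(\|Y\|_H\ge K|Y(0)|),
$$
which tends to $0$ as $K\to\infty$. Take expectations in Lemma~\ref{lem:cluster} and let $n$, $L$, $K$ tend to infinity, in this order. This shows that the variables $\nu_n(T)$ are uniformly integrable. Therefore $\E\int_a^b\nu_n\to(b-a)\E N(Y;[0,1))$, and moving $a$ or $b$ by $1/n$ does not change the limit. It remains to note that
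$$
\int_a^{b-1/n}\nu_n(t)\D t\le\frac{N(f_n;[a,b))}{n}\le\int_{a-1/n}^b\nu_n(t)\D t.\qedhere
$$
\end{proof}

\section{The related stationary process}

\subsection{Convergence to the random phase model}
\begin{lemma}\label{lem:char}
Let $h$ be a complex polynomial, $h_k:=h(k/n)$, and $d\in\Z$. Almost surely, as $n\to\infty$,
\begin{equation}\label{eq:char}
\int_\T\exp\Big(\frac{\I}{S_n}\RE\sum_{k=1}^nh_kc_k\e^{\I kt}\Big)\e^{\I dt}\frac{\D t}{2\pi}
-\one_{\{d=0\}}\prod_{k=1}^nJ_0\Big(\frac{|h_k|R_k}{S_n}\Big)\to0.
\end{equation}
\end{lemma}
\begin{proof}
Constants may depend on $h$. All $L^2$-norms in $t$ are evaluated by Parseval's identity.

\vspace*{2mm}\noindent
\textit{Large and small coefficients.}
After enlarging the probability space to break ties, we may write $R_k=Q(U_k)$, where $Q$ is non-increasing, $U_k$ is uniform on $(0,1)$, and the pairs $(c_k,U_k)$ are i.i.d. For large $n$ with $2^{j-1}<n\le2^j$ put
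$$
p:=j^22^{-j},\qquad L:=Q(p)>0,\qquad\cB_n:=\{k\le n:U_k\le p\}.
$$
Let $\cF_n$ be generated by $\cB_n$ and the $c_k$ with $k\in\cB_n$. Given $\cF_n$, the other $c_k$, $k\le n$, are i.i.d.\ with the law of $c_1$ conditioned on $U_1>p$. In particular, they are bounded by $L$. Let $\mu_n,\kappa_n,\sigma_n^2$ be the means of $c_1,c_1^2,|c_1|^2$ under this conditional law. Then
\begin{equation}\label{eq:mean}
\mu_n=o(\sigma_n).
\end{equation}
Indeed, if the variance is finite, then $\mu_n\to0$ and $\sigma_n^2\to\E R_1^2>0$. Otherwise $\sigma_n\to\infty$, and $|\mu_n|\le K+\sigma_n(\P(R_1>K)/(1-p))^{1/2}$ for every $K$.

Define the $\cF_n$-measurable normalization $D$ by
$$
D^2:=\sum_{k\in\cB_n}R_k^2+(n-|\cB_n|)\sigma_n^2.
$$
By Chernoff's bound, the event $j^2/4\le|\cB_n|\le2j^2$ fails with probability at most $2\e^{-cj^2}$, which is summable in $n$. We therefore work on this $\cF_n$-measurable event. There,
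\begin{equation}\label{eq:small}
L/D\le2/j,\qquad n\sigma_n^2/D^2\le2.
\end{equation}
For uniformly bounded real weights $g_k$, Bernstein's inequality yields
\begin{equation}\label{eq:bern}
\P\Big(\Big|\sum_{k\notin\cB_n}g_k(R_k^2-\sigma_n^2)\Big|>xD^2\,\Big|\,\cF_n\Big)\le2\e^{-cj^2\min(x,x^2)}.
\end{equation}
Taking $g_k=1$ we find that $S_n/D\to1$ a.s. Replacing $S_n$ by $D$ changes each term of~\eqref{eq:char} by at most $C|S_n/D-1|$, so we make this replacement. Denote the resulting integral by $\Phi_n$, and put
$$
\gamma_n:=\exp\Big(-\frac{\sigma_n^2}{4D^2}\sum_{k\notin\cB_n}|h_k|^2\Big).
$$
Since $\log J_0(x)=-x^2/4+O(x^4)$ near $0$, \eqref{eq:small} and~\eqref{eq:bern} with $g_k=|h_k|^2$ give
\begin{equation}\label{eq:gamma}
\prod_{k\notin\cB_n}J_0(|h_k|R_k/D)-\gamma_n\to0\quad\text{a.s.}
\end{equation}

\vspace*{2mm}\noindent
\textit{Concentration.}
We use the following inequality~\cite[Theorem~2]{BBLM}. Let $\Psi$ be a real function of independent random variables, let $\Psi^{(k)}$ be obtained by resampling the $k$th one, and let $V$ be the conditional expectation of $\sum_k(\Psi-\Psi^{(k)})^2$ given the original variables. Then
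$$
\|\Psi-\E\Psi\|_{L^q}\le C\sqrt q\,\|V\|_{L^{q/2}}^{1/2},\qquad q\ge2,
$$
with an absolute constant $C$.

We apply it conditionally on $\cF_n$ to the real and imaginary parts $\Psi$ of $\Phi_n$, as functions of $(c_k)_{k\notin\cB_n}$. The exponent in $\Phi_n$ is purely imaginary and real-affine in these variables. An increment $v$ changes it by at most $C\|v\|/D$ in $L^2(\T)$. Hence $\|\nabla\Psi\|\le C/D$, and the Hessian of $\Psi$ has norm at most $C/D^2$. If $c_k'$ is the resampled coefficient, then
$$
|\Psi-\Psi^{(k)}|\le2L|\nabla_k\Psi|+CL|c_k-c_k'|/D^2.
$$
Squaring and summing gives $V\le Cj^{-2}(1+S_n^2/D^2)$. By~\eqref{eq:bern}, the conditional $L^j$-norm of $S_n^2/D^2$ is bounded. With $q=j$, Markov's inequality shows that, for fixed $\delta>0$ and large $j$,
$$
\P\big(|\Phi_n-\E[\Phi_n|\cF_n]|>\delta\,\big|\,\cF_n\big)\le\big(C/(\delta\sqrt j)\big)^j\le4^{-j}.
$$
This is summable in $n$, so $\Phi_n-\E[\Phi_n|\cF_n]\to0$ a.s.

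\vspace*{2mm}\noindent
\textit{The conditional expectation.}
Put $W(t):=D^{-1}\RE\sum_{k\in\cB_n}h_kc_k\e^{\I kt}$. Then
$$
\E[\Phi_n|\cF_n]=\int_\T\e^{\I W(t)}G(t)\e^{\I dt}\frac{\D t}{2\pi},\qquad G(t)=\prod_{k\notin\cB_n}(1+w_k(t)),
$$
where $1+w_k(t)=\E[\exp(\I\RE(h_kc_k\e^{\I kt})/D)|\cF_n]$. By Taylor's formula,
$$
w_k(t)=\frac{\I\RE(h_k\mu_n\e^{\I kt})}{D}-\frac{|h_k|^2\sigma_n^2+\RE(h_k^2\kappa_n\e^{2\I kt})}{4D^2}+O\Big(\frac{L\sigma_n^2}{D^3}\Big).
$$
By~\eqref{eq:mean} and~\eqref{eq:small}, both $\sum_k|w_k|^2$ and the sum of the remainders tend to $0$, uniformly in $t$. The sums over $k$ of the two oscillating terms have $L^2(\T)$-norms at most $C\sqrt n|\mu_n|/D$ and $C\sqrt n\sigma_n^2/D^2$, which tend to $0$ as well. Thus $G-\gamma_n\to0$ in measure on $\T$, and hence in $L^1(\T)$ because $|G|\le1$. In view of~\eqref{eq:gamma}, it remains to prove that almost surely
\begin{equation}\label{eq:large}
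\int_\T\e^{\I W(t)}\e^{\I dt}\frac{\D t}{2\pi}-\one_{\{d=0\}}\E_\theta\e^{\I W_*}\to0,
\end{equation}
where $W_*:=D^{-1}\sum_{k\in\cB_n}|h_k|R_k\cos\theta_k$.

\vspace*{2mm}\noindent
\textit{Absence of resonances.}
Fix $l\in\N$ with $2l\ge|d|$. A \emph{relation} in a set $\cB$ is a non-zero integer vector $(m_k)_{k\in\cB}$ with $\sum|m_k|\le2l$ and $|\sum km_k|\le2l$. In $\{1,\dots,2^j\}$ there are at most $C_l2^{j(s-1)}$ relations with $s$ non-zero entries. Hence $\cB_{2^j}$ contains a relation with probability at most
$$
C_l\sum_{s\le2l}2^{j(s-1)}p^s\le C_l'\,j^{4l}2^{-j}.
$$
This is summable in $j$, and $\cB_n\subseteq\cB_{2^j}$. So almost surely $\cB_n$ contains no relation for large $n$. Expanding the powers of $W$, we then get
$$
\int_\T W^i\frac{\D t}{2\pi}=\E_\theta W_*^i,\qquad
\int_\T W^i\e^{\I dt}\frac{\D t}{2\pi}=\one_{\{d=0\}}\E_\theta W_*^i,\qquad0\le i\le2l.
$$
Khinchin's inequality gives $\E_\theta W_*^{2l}\le C^ll!$. Expanding both exponentials in~\eqref{eq:large} to order $2l-1$, we bound the difference by $2C^ll!/(2l)!$. Letting $l\to\infty$ finishes the proof.
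\end{proof}

For fixed coefficients with $S_n>0$, consider the random elements
$$
Y_n(s):=\frac{F_n(T+s/n)}{S_n},\qquad
Z_n^*(s):=\frac1{S_n}\sum_{k=1}^nR_k\e^{\I(\theta_k+ks/n)},\qquad Y_n^*:=\cR Z_n^*
$$
of $H$. Their randomness comes from $T$ and $\theta$ only.

\begin{lemma}\label{lem:local}
For almost every realization of the coefficients the following holds. The sequence $Z_n^*$ is tight. If $Z_n^*\to Z$ in distribution along a subsequence, then $(T,Y_n)\to(T,\cR Z)$ in distribution along it, with $Z$ independent of $T$. In particular, the bounded Lipschitz distance between the laws of $Y_n$ and $Y_n^*$ tends to $0$.
\end{lemma}
\begin{proof}
Let $Z_n(s):=S_n^{-1}\sum_{k\le n}c_k\e^{\I k(T+s/n)}$. For both $g=Z_n$ and $g=Z_n^*$ we have $\E\sum_j2^{-j}|g^{(j)}(0)|^2\le2$. The sublevel sets of this sum are compact in $H$, so both sequences are tight. For finitely many $\lambda_j\in\mathbb Q+\I\mathbb Q$,
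$$
\RE\sum_j\lambda_jZ_n^{(j)}(0)=\frac1{S_n}\RE\sum_kh(k/n)c_k\e^{\I kT},\qquad h(\omega)=\sum_j\lambda_j(\I\omega)^j.
$$
The product in~\eqref{eq:char} is the characteristic function, at $1$, of the same functional of $Z_n^*$. Applying Lemma~\ref{lem:char} to these countably many $h$ and all $d$ identifies the limit of $(T,Z_n)$ as $(T,Z)$ with independent components. Finally, Abel summation gives $|\sum_{k\le n}(k/n)^j\e^{\I kT}|\le C/|\sin(T/2)|$ for all $j$. Hence
$$
\|Y_n-\cR Z_n\|_H\le\frac{C|\mu|}{S_n|\sin(T/2)|}\to0\qquad\text{for }T\ne0.\qedhere
$$
\end{proof}

\subsection{The random phase model}
\begin{lemma}\label{lem:ball}
There is an absolute constant $C$ such that $\P(|\sum r_k\e^{\I\theta_k}|\le\eps)\le C\eps$ for all $\eps>0$ and $\|r\|=1$.
\end{lemma}
\begin{proof}
If some $r_k>1/2$, condition on all other phases. The sum is then uniform on a circle of radius $r_k$, and the probability is at most $2\eps$.

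Suppose that all $r_k\le1/2$ and $\eps\le1$. From $|J_0(x)|\le(1+cx^2)^{-1/4}$ and $1+cr_k^2x^2\ge(1+cx^2/4)^{4r_k^2}$ we see that the planar characteristic function satisfies
$$
\prod_k|J_0(r_k|\xi|)|\le(1+c|\xi|^2/4)^{-1}.
$$
By Esseen's inequality~\cite{Es}, the probability is at most $C\eps^2$ times the integral of this function over $|\xi|\le1/\eps$. This is at most $C\eps^2\log(2/\eps)\le C\eps$.
\end{proof}

\begin{lemma}\label{lem:regular}
In Lemma~\ref{lem:local}, every limit $\cR Z$ is regular.
\end{lemma}
\begin{proof}
The law of $Z$ is invariant under multiplication by $\e^{\I\phi}$, and $\P(|Z(s)|<\eps)\le C\eps$ for all real $s$ by Lemma~\ref{lem:ball}. In particular, $\RE Z(0)$ and $\RE Z(1)$ are a.s.\ non-zero.

If $\|Z\|_H\le K$ and $Z$ has a multiple root in $[-K,K]$, then $|Z|<C_K\eps^2$ on an interval of length $\eps$ inside $[-K-1,K+1]$. The expected measure of the set of such points is $O(\eps^2)$, so this event has probability $O(\eps)$ for every $\eps\in(0,1)$. Thus $Z$ has a.s.\ only simple real roots.

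Fix such a $Z$. At each of its countably many real roots, the derivative of $\RE(\e^{\I\phi}Z)$ vanishes for only two values of $\phi\in\T$. Between the roots, $\RE(\e^{\I\phi}Z)=|Z|\cos(\phi+\arg Z)$. A multiple root there requires $\pi/2-\phi$ to be a critical value of $\arg Z$ modulo $\pi$. By Sard's theorem these $\phi$ form a null set. Rotation invariance completes the proof.
\end{proof}

From now on, $V=(V_k)$ is a sequence of i.i.d.\ uniform variables on $[0,1]$, independent of everything else.

\begin{lemma}\label{lem:Lambda}
\emph{(a)} $\Lambda(r;\omega)$ is invariant under scaling of $r$, and lies between the infimum and the supremum of $\{\omega_k:r_k>0\}$.

\emph{(b)} $|\Lambda(r;\omega)-\Lambda(r';\omega')|\to0$ uniformly as $\|r-r'\|/\|r\|+\|\omega-\omega'\|_\infty\to0$.

\emph{(c)} For finite $r$ we have $\E\Lambda(r;V)\ge1/2$. Moreover, $\E\Lambda(r;V)\to1/\sqrt3$ as $\max_kr_k/\|r\|\to0$.
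\end{lemma}
\begin{proof}
Clearly $\M(\lambda r)=\M(r)+\log\lambda$. If $\|r\|=1$ and $\|r-r'\|=\delta\le1/2$, then by Lemma~\ref{lem:ball} replacing $\log|\cdot|$ by $\log\max(|\cdot|,\eps)$ changes $\M(r)$ and $\M(r')$ by at most $C\eps$. The truncated logarithm is $\eps^{-1}$-Lipschitz. Choosing $\eps=\sqrt\delta$ gives
\begin{equation}\label{eq:holder}
|\M(r)-\M(r')|\le C\sqrt\delta.
\end{equation}
Jensen's formula gives $\M(r)=\E\log\max(r_i,|\sum_{k\ne i}r_k\e^{\I\theta_k}|)$ for each $i$, so $\M$ is non-decreasing in every coordinate.

Write $a_k:=\sqrt{1+\tau^2\omega_k^2}$ and $ra:=(r_ka_k)_k$. By monotonicity and scaling, $\M(ra)-\M(r)$ lies between $\inf\log a_k$ and $\sup\log a_k$, taken over $r_k>0$. Now (a) follows from
\begin{equation}\label{eq:int}
\frac2\pi\int_0^\infty\log\sqrt{1+\tau^2x^2}\,\frac{\D\tau}{\tau^2}=x,\qquad x\ge0.
\end{equation}
Also, $\log\sqrt{1+\tau^2}$ is an integrable majorant for all such differences. For fixed $\tau$, the difference is uniformly continuous in $r$, in the sense of (b), by~\eqref{eq:holder}. It changes by at most $\log(1+\tau\|\omega-\omega'\|_\infty)$ when $\omega$ is replaced by $\omega'$. Dominated convergence proves (b).

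The function $x\mapsto\M((r_k\e^{x_k})_k)$ is convex, being the average of the plurisubharmonic function $\log|\sum r_k\e^{z_k}|$ over the imaginary parts. (It is the Ronkin function of a linear form~\cite{PR}.) For $\omega=V$, Jensen's inequality gives $\E\M(ra)\ge\M(r)+\E\log a_1$. By~\eqref{eq:int}, $\E\Lambda(r;V)\ge\E V_1=1/2$.

If $\max r_k/\|r\|\to0$, the central limit theorem and Lemma~\ref{lem:ball} show that $\M(r)-\log\|r\|$ and $\M(ra)-\log\|ra\|$ tend to the same constant. By Chebyshev's inequality, $\|ra\|^2/\|r\|^2\to1+\tau^2/3$ in probability. Dominated convergence and~\eqref{eq:int} give the limit $1/\sqrt3$.
\end{proof}

\begin{lemma}\label{lem:formula}
For fixed $R_1,\dots,R_n$, not all zero, let $F_n^*(t):=\sum_{k\le n}R_k\cos(kt+\theta_k)$. Then $\E_\theta N(F_n^*;\T)=2n\Lambda_n$.
\end{lemma}
\begin{proof}
For $x>0$ put
$$
w(x):=\int_x^\infty\log|1-v^2|\frac{\D v}{v^2}=\frac{\log|1-x^2|}{x}+\log\Big|\frac{1+x}{1-x}\Big|.
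$$
Then $|w(x)|\le C\min(x,x^{-1/2})$. Since $w(0+)=0$, the first summand contributes nothing to $\int_0^\infty w(x)\D x/x$, and this integral equals $\pi^2/2$.

Let $f\not\equiv0$ be a real trigonometric polynomial of degree at most $n$, let $g:=f'/f$, and put
$$
I_\eps(f):=\int_\T\int_\eps^\infty\log|1-\tau^2g(t)^2|\frac{\D\tau}{\tau^2}\D t=\int_\T|g|\,w(\eps|g|)\D t.
$$
Away from the real roots of $f$ the last integrand tends to $0$ uniformly as $\eps\downarrow0$. Near a root of multiplicity $m$, $y=1/g$ is a local coordinate with $\mathrm dt=(m+O(y))\D y$. A small neighborhood of the root thus contributes
$$
\int_{|y|<\delta}\frac{w(\eps/|y|)}{|y|}(m+O(y))\D y\longrightarrow\pi^2m.
$$
Hence $I_\eps(f)\to\pi^2N(f;\T)$.

This convergence is bounded. Indeed, $|g(t)|\le n+\sum_l|\e^{\I t}-z_l|^{-1}$ with at most $2n$ complex numbers $z_l$, so $|\{|g|>\lambda\}|\le C_n/\lambda$ for all $\lambda>0$. With $\varphi(x):=\min(x^2,\sqrt x)$ we obtain
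$$
|I_\eps(f)|\le\frac C\eps\int_\T\varphi(\eps|g|)\D t\le CC_n\int_0^\infty\frac{\varphi'(x)}{x}\D x<\infty.
$$

Now take $f=F_n^*$. For fixed $t$, each of $f(t)\pm\tau f'(t)$ has the law of $\sum R_k\sqrt{1+\tau^2k^2}\cos\theta_k$. By rotation invariance, $\E\log|\sum r_k\cos\theta_k|=\M(r)-\log2$, and by Lemma~\ref{lem:ball} this logarithm differs from $\log\|r\|$ by $O(1)$ in $L^1$. So Fubini's theorem applies and gives
$$
\E_\theta I_\eps(f)=4\pi\int_\eps^\infty\Big[\M\big((R_k\sqrt{1+\tau^2k^2})_{k\le n}\big)-\M\big((R_k)_{k\le n}\big)\Big]\frac{\D\tau}{\tau^2}.
$$
After rescaling $\tau$ by $n$, the right-hand side tends to $2\pi^2n\Lambda_n$ as $\eps\downarrow0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Arbitrary coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization for which Lemma~\ref{lem:local} holds. Every subsequence has a further subsequence along which $Z_n^*\to Z$, and $Y:=\cR Z$ is regular by Lemma~\ref{lem:regular}. Lemma~\ref{lem:global}, applied to the deterministic polynomials $F_n/S_n$, gives
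$$
N_n[a,b)/n\to(b-a)\,\E N(Y;[0,1)).
$$
The process $F_n^*(T+\cdot/n)/S_n$ is independent of $T$ and has the law of $Y_n^*$. So Lemma~\ref{lem:global} also applies to $F_n^*/S_n$, and Lemma~\ref{lem:formula} yields $\Lambda_n\to\pi\,\E N(Y;[0,1))$. This proves the almost sure statement. Bounded convergence gives the statement on expectations.
\end{proof}

\subsection{Sums and maxima}
We need four classical facts about the i.i.d.\ variables $R_k^2$; for the first two see also~\cite[Sections~8.8 and~8.15]{BGT}. Write $R_n^{\max}:=\max_{k\le n}R_k$.
\begin{enumerate}
\item[(F1)] Condition~\eqref{G} holds if and only if $R_n^{\max}/S_n\to0$ in probability~\cite{OB}. In that case there are $\beta_n$ with $S_n/\beta_n\to\sqrt2$ in probability.
\item[(F2)] If $\P(R_1>x)$ is slowly varying, then $R_n^{\max}/S_n\to1$ in probability~\cite{Da}.
\item[(F3)] If $\E R_1^2=\infty$, then $\limsup R_n/S_{n-1}=\infty$ a.s.~\cite{Ke}.
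\item[(F4)] If $\P(R_1>x)$ is regularly varying with index $-\alpha\in(-2,0)$, then the suitably scaled decreasing rearrangement of $R_1^2,\dots,R_n^2$ converges in distribution, jointly with its sum, to $(\Gamma_k^{-2/\alpha})_k$ and its sum~\cite{LWZ}. Here $\Gamma_k$ are the arrival times of a unit Poisson process. Hence the square roots converge in distribution in $\ell^2$.
\end{enumerate}

\begin{lemma}\label{lem:gauss}
Fix a realization for which Lemma~\ref{lem:local} holds. Suppose that along a subsequence
\begin{equation}\label{eq:lind}
\frac{S_n}{\beta_n}\to\sqrt2,\qquad\frac{R_n^{\max}}{S_n}\to0,\qquad\frac{S_{\lfloor xn\rfloor}^2}{S_n^2}\to x\quad(x\in\mathbb Q\cap(0,1)).
\end{equation}
Then~\eqref{eq:strong} holds along this subsequence for all $u,a,b$.
\end{lemma}
\begin{proof}
The product in~\eqref{eq:char} tends to $\exp(-\frac14\int_0^1|h|^2)$. By Lemma~\ref{lem:local}, $X_n(T+\cdot/n)$ therefore converges, jointly with $T$ and independently of it, to the stationary Gaussian process with mean $u$ and covariance $\sin(s-s')/(s-s')$. This process is regular by Bulinskaya's lemma. By Rice's formula it has on average $\e^{-u^2/2}/(\pi\sqrt3)$ roots in $[0,1)$; see~\cite{AW}. Apply Lemma~\ref{lem:global}.
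\end{proof}

For large $n$ define $d_n>0$ by
$$
n\,\E\min(R_1^2/d_n^2,1)=1/200.
$$
For $\eta\in(0,1)$, $m\in\N$ and an interval $J\subseteq[0,1]$, let $E_n(m,J)$ be the following event: exactly $m$ indices $k\le n$ satisfy $R_k>\eta d_n$, all of them have $k/n\in J$, and the remaining $R_k^2$, $k\le n$, sum to at most $d_n^2$.

\begin{lemma}\label{lem:poisson}
If~\eqref{G} fails, there are $\eta\in(0,1)$ and $\lambda>0$ such that, for all $m$ and $J$,
\begin{equation}\label{eq:poisson}
\limsup_{n\to\infty}\P(E_n(m,J))\ge\frac{\e^{-\lambda}(\lambda|J|)^m}{2\,m!}.
\end{equation}
Moreover, $\limsup_n\P(|\Lambda_n-x|<\eps)>0$ for all $x\in[0,1]$ and $\eps>0$.
\end{lemma}
\begin{proof}
Suppose that $n\P(R_1>\eta d_n)\to0$ for every $\eta>0$. Then $R_n^{\max}/d_n\to0$ in probability. The variance of $\sum_{k\le n}\min(R_k^2/d_n^2,1)$ is at most $\eta^2+n\P(R_1>\eta d_n)$ for every $\eta$, so $S_n^2/d_n^2\to1/200$ in probability. By (F1), this implies~\eqref{G}.

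Hence for some $\eta\in(0,1)$ and along a subsequence, $n\P(R_1>\eta d_n)\to\lambda>0$. The limit is finite by the definition of $d_n$. The probability of the first two requirements in $E_n(m,J)$ tends to $\e^{-\lambda}(\lambda|J|)^m/m!$. Given these, the remaining sum has mean at most $d_n^2/100$ for large $n$, and Markov's inequality gives~\eqref{eq:poisson}.

On $E_n(m,J)$, deleting the remaining amplitudes changes $(R_1,\dots,R_n)$ by at most $1/(\eta\sqrt m)$ times its norm. By Lemma~\ref{lem:Lambda}(a) and (b), $\Lambda_n$ is then as close to $J$ as we wish, provided $m$ is large. Choosing a short interval $J\ni x$ proves the last claim.
\end{proof}

\subsection{Laws of large numbers}
\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Assume (i). By (F1), the first two relations in~\eqref{eq:lind} hold in probability. Given the multiset of weights $R_k^2/S_n^2$, $k\le n$, the ratio $S_{\lfloor xn\rfloor}^2/S_n^2$ is the sum of a sample drawn without replacement. It has mean $\lfloor xn\rfloor/n$ and variance at most $(R_n^{\max}/S_n)^2$. So the third relation also holds in probability. Passing to almost surely convergent subsequences and using Lemma~\ref{lem:gauss}, we obtain (iii). Clearly (iii) implies (ii) and (iv). If (i) fails, so does (iv), by Lemma~\ref{lem:poisson} and Theorem~\ref{thm:main}.

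It remains to show that (ii) is impossible if~\eqref{G} fails. In that case the variance is infinite and $\mu=0$. Suppose that (ii) holds, and write $N_n^u:=N_n^u[0,2\pi)$. The integral of $N_n^u$ over $u\in\R$ is the total variation of $F_n/\beta_n$, which is at most $2\pi nS_n/\beta_n$. Thus
$$
\int_0^1\frac{\E N_n^u}{n}\D u\le2\pi\,\E\min(S_n/\beta_n,1)\le2\pi\big(n\,\E\min(R_1^2/\beta_n^2,1)\big)^{1/2}.
$$
By (ii), the left-hand side exceeds $1/2$ for large $n$. Since $(4\pi)^{-2}>1/200$, it follows that $\beta_n\le d_n$.

Fix $u\ge1$, and put $v_n:=-u\beta_n/S_n$ and
$$
\Phi_v(y):=\chi(y(0)-v)\,\chi(v-y(\pi)),\qquad\chi(x):=\min(1,\max(5x,0)).
$$
If $\Phi_{v_n}(Y_n)>0$, then $X_n$ has a root in $(T,T+\pi/n)$. Hence $N_n^u/n\ge2\,\E_T\Phi_{v_n}(Y_n)$. The functionals $\Phi_v$ are bounded and Lipschitz uniformly in $v$, so Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:lower}
\E N_n^u/n\ge2\,\E\,\Phi_{v_n}(Y_n^*)-o(1).
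\end{equation}

Take $\eta,\lambda$ from Lemma~\ref{lem:poisson} and $m:=\lceil16u/\eta\rceil$. On $E_n(m,[0.9,1])$ let $\Sigma$ be the sum of the $m$ large amplitudes. Then
$$
u\beta_n\le ud_n\le\Sigma/16,\qquad S_n\le\Sigma+d_n\le17\Sigma/16.
$$
With probability $5^{-m}$, all $m$ corresponding phases lie within $\pi/5$ of $0$. The large terms then contribute at least $\Sigma/2$ to $S_nY_n^*(0)$ and at most $-\Sigma/2$ to $S_nY_n^*(\pi)$. Independently, by Chebyshev's inequality, with probability at least $3/4$ the other terms contribute at most $2d_n\le\Sigma/8$ in absolute value at both points. When all this happens, both arguments of $\chi$ are at least $5\Sigma/(16S_n)>1/5$, so $\Phi_{v_n}(Y_n^*)=1$. Now (ii), \eqref{eq:poisson} and~\eqref{eq:lower} imply
$$
\frac2{\sqrt3}\,\e^{-u^2/2}\ge\frac34\,\e^{-\lambda}\frac{(\lambda/50)^m}{m!}=\e^{-O(u\log u)},\qquad u\to\infty.
$$
This is false for large $u$.
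\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
If the variance is finite, then $S_n^2/n\to\E R_1^2=2\sigma^2$ a.s. This implies all three relations in~\eqref{eq:lind} along the full sequence, and Lemma~\ref{lem:gauss} gives~\eqref{eq:strong}.

If the variance is infinite, (F3) provides a random subsequence along which $R_n/S_n\to1$. Along it $\Lambda_n\to1$ by Lemma~\ref{lem:Lambda}(a) and (b). So $\limsup N_n/n=2$ a.s.\ by Theorem~\ref{thm:main}. If~\eqref{G} holds, then by Theorem~\ref{thm:weak} some subsequence of $N_n/n$ tends to $2/\sqrt3$ a.s., and the full sequence diverges.

If~\eqref{G} fails, Lemma~\ref{lem:poisson} shows that the event $\{\liminf_n|\Lambda_n-x|\le\eps\}$ has positive probability for all $x\in[0,1]$ and $\eps>0$. Changing finitely many coefficients alters $\Lambda_n$ by $o(1)$, by Lemma~\ref{lem:Lambda}(b) and $S_n\to\infty$. By Kolmogorov's zero-one law, the event has probability one. Let $x$ and $\eps$ run through rational values and apply Theorem~\ref{thm:main}.
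\end{proof}

\subsection{Heavy tails}
\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Let $\rho(k)$ be the rank of $V_k$ among $V_1,\dots,V_n$. By exchangeability, $\Lambda_n$ has the same law as $\Lambda((R_k)_{k\le n};(\rho(k)/n)_{k\le n})$. By the Glivenko--Cantelli theorem, $\max_k|\rho(k)/n-V_k|\to0$. In view of Lemma~\ref{lem:Lambda}(b) and Theorem~\ref{thm:main}, we may therefore study
$$
\tilde\Lambda_n:=\Lambda((R_k)_{k\le n};V)
$$
in place of $N_n/(2n)$. The event $S_n=0$ has probability $o(1)$ and can be ignored.

(a) By Lemma~\ref{lem:Lambda}(c), the conditional mean of $\tilde\Lambda_n$ given the amplitudes is at least $1/2$. This proves the lower bound. Put $q(x):=\P(R_1>x)$. If $q$ is slowly varying, then by (F2) and Lemma~\ref{lem:Lambda}, $\tilde\Lambda_n-V_{k^*}\to0$ in probability, where $k^*$ is the first index of a largest amplitude. Since $V_{k^*}$ is uniform, $\E N_n/n\to1$.

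Suppose that $q$ is not slowly varying. If $R_1$ is bounded, then $\E N_n/n\to2/\sqrt3$ by Theorem~\ref{thm:strong}. Otherwise, as $q$ is monotone, there are $c>0$ and $x_i\to\infty$ with $q(2x_i)\le(1-c)q(x_i)$. Take $n=\lfloor1/q(x_i)\rfloor$ and fix $m$. The probability that exactly $m$ of $R_1,\dots,R_n$ exceed $x_i$ and none exceeds $2x_i$ has lower limit at least $\e^{-1}c^m/m!$. On this event $R_n^{\max}/S_n\le2/\sqrt m$. For large $m$, the conditional mean of $\tilde\Lambda_n$ on it exceeds $0.55$ by Lemma~\ref{lem:Lambda}(c). Elsewhere it is at least $1/2$. Hence $\limsup\E N_n/n>1$.

(b) By (F4) and Lemma~\ref{lem:Lambda}, $\tilde\Lambda_n$ converges in distribution to $\Lambda(r;V)$ with $r_k=\Gamma_k^{-1/\alpha}$. Put $a_k=\sqrt{1+\tau^2V_k^2}$. By the mapping theorem, the points $r_ka_k$ form a Poisson process with the same law as the points $(\E a_1^\alpha)^{1/\alpha}r_k$. The variable $\M(r)$ is integrable, because it differs from $\log\|r\|$ by a bounded amount and $\|r\|^2$ is a positive stable variable. Therefore
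$$
\E[\M(ra)-\M(r)]=\alpha^{-1}\log\E a_1^\alpha.
$$
Integrating in $\tau$ gives~\eqref{eq:stable}.
\end{proof}

\end{document}
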